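\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{{\rm ad}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Ci}{{\mathcal C}^\infty}
\newcommand{\Cpol}{{\mathcal C}^\infty_{\rm pol}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\Ig}{{\mathfrak I}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
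\newcommand{\hake}[1]{\langle #1\rangle}

\begin{document}

\title[Magnetic Weyl--H\"ormander calculus on nilpotent Lie groups]
{Magnetic Weyl--H\"ormander calculus\\ on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weyl calculus; magnetic field; nilpotent Lie group; Calder\'on--Vaillancourt theorem}
\subjclass[2020]{Primary 47G30; Secondary 22E25, 35S05, 47B10}

\begin{abstract}
We prove $L^2$-boundedness, Schatten class and composition theorems for the magnetic Weyl calculus of I.~and D.~Belti\c t\u a, with symbols in classes of Weyl--H\"ormander type. The group is any simply connected nilpotent Lie group, and the magnetic field may be unbounded. For bounded fields we also determine when all the symbols in the class $S^0_{\rho,\delta}$, defined by right invariant derivatives, give bounded operators. For $\delta\le\rho$ and $\delta<1$, this happens exactly when the group is abelian, or is two-step nilpotent and $\rho\ge1/2$.
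\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{BB09}, I.~and D.~Belti\c t\u a attached to a magnetic potential $A$ on a simply connected nilpotent Lie group $G$ a gauge covariant quantization $\Op^A$ of the cotangent bundle $T^*G\simeq\gg\times\gg^*$. By their main theorem \cite[Th.~4.4]{BB09}, Schwartz symbols correspond to Schwartz kernels, and so give bounded operators and form an algebra, while square integrable symbols correspond to Hilbert--Schmidt operators. Larger symbol classes were left for later work. Here we extend the boundedness, Schatten class and composition properties to classes $S(w,g)$ of the kind introduced on $\RR^n$ by H\"ormander \cite{Hor79}. Estimates for non-decaying symbols, in the spirit of the Calder\'on--Vaillancourt theorem \cite{CV72}, have been available in two special situations:
\begin{itemize}
\item[-] for the magnetic calculus on $\RR^n$ of \cite{MP04}, when the field and all its derivatives are bounded; see \cite{IMP07}, \cite{CHP24}, and the recent $L^p$ theory in \cite{NPT26};
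\item[-] for convolution operators on nilpotent groups, that is, when $A=0$ and the symbol does not depend on the point of $G$; see \cite{Me83}, \cite{How84}, \cite{Ma91}, and especially \cite{Gl07}.
\end{itemize}
For the general calculus of \cite{BB09}, the closest earlier results are the continuity and trace class theorems of \cite{BB11}. They concern modulation spaces defined through a representation and a fixed window vector, rather than estimates on derivatives. Related magnetic quantizations are constructed in \cite{BM16}. The calculi of \cite{FR16} and \cite{FRR26} use operator-valued symbols on graded groups, without a magnetic field, and \cite{BBP14} deals with a single coadjoint orbit of $G$. We are not aware of an earlier theorem of Calder\'on--Vaillancourt type for $\Op^A$ with variable coefficients on a non-abelian group.

Our metrics $g$ are given by two Euclidean norms $\|\cdot\|_p\le|\cdot|_p$ on $\gg$ for every $p=(x,\xi)\in\gg\times\gg^*$. The first measures derivatives in $x$, and the dual of the second measures derivatives in $\xi$. Besides temperance, we require that the Lie bracket and the 2-form
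$$(Y,Z)\mapsto B_x(\tilde Y,\tilde Z)+\scalar{\xi}{[Y,Z]}$$
be bounded in these norms, in a sense made precise in Section~\ref{sect2}. Here $B=dA$, and $\tilde Y,\tilde Z$ are right invariant vector fields. The bound on this form is the uncertainty principle for the magnetic momenta. Our main result, Theorem~\ref{main}, says that symbols in $S(1,g)$ then give bounded operators, and that symbols in $S(w,g)$ give operators of Schatten class $\Sg_t$ if $w\in L^t$. Under a stronger condition on the derivatives of $B$, the magnetic Moyal product maps $S(w_1,g)\times S(w_2,g)$ into $S(w_1w_2,g)$. All three conclusions apply to every polynomial magnetic field on every nilpotent group, for suitable metrics (Example~\ref{ex1}). The theorem also extends the $L^2$ estimate of \cite{Gl07} to variable coefficients and magnetic fields (Example~\ref{ex2}). Even on $\RR^n$ it removes the boundedness assumption on the field.

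For groups of step at least three, one of our conditions on the bracket involves the point $x$. The reason is that the calculus evaluates the symbol at the mean value of a curve in exponential coordinates, and this mean value is no longer equivariant under translations. The obstruction is real. In Theorem~\ref{class} we show that on every such group some symbol in $S^0_{1,0}$ gives an unbounded operator. That theorem also finds the exact range of $(\rho,\delta)$, within $\delta\le\rho$ and $\delta<1$, for the remaining groups. It includes the critical case $\rho=\delta=1/2$.

The proof of Theorem~\ref{main} follows the confinement method of Bony and Lerner \cite{BL89}; see also \cite{Le10}. Local transversal gauges are familiar from the Euclidean magnetic calculus, for instance from \cite{CHP24}. The special role of the exponent $1/2$ is known from the theory of convolution operators (\cite{How84}, \cite{Ma91}). Our example in step three is a dyadic sum, in the spirit of Ching's example for $S^0_{1,1}$ \cite{Ch72}. The additional ingredients are a uniform version of the change of variables in \cite[Prop.~3.2]{BB09} (Proposition~\ref{midpoint}) and an almost orthogonality estimate obtained from covariant derivatives (Proposition~\ref{product}). We consider only metrics that split between $x$ and $\xi$, and we do not discuss asymptotic expansions. Unlike the statements on Schwartz symbols in \cite{BB09}, ours require the field to be controlled by the metric.

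\subsection*{Notation}
The symbols $\Sc$ and $\Sc'$ stand for Schwartz functions and tempered distributions, and $\Cpol$ for smooth functions each of whose derivatives is polynomially bounded. On $L^2(\gg)$, the bounded operators form the space $\Bc$ and the Schatten ideals are denoted by $\Sg_t$. A fixed Euclidean norm on $\gg$ and its dual are both written $|\cdot|$, and $\hake{\xi}=(1+|\xi|^2)^{1/2}$.

\section{Admissible metrics}\label{sect2}

\subsection{The magnetic Weyl calculus}

The following data are fixed from now on.
\begin{enumerate}
\item $\gg$ is a real nilpotent Lie algebra of dimension $n$ and step $s\ge1$, with lower central series $\gg^1=\gg$, $\gg^{j+1}=[\gg,\gg^j]$. The group is $\gg$ with the Baker--Campbell--Hausdorff product $\ast$. Lebesgue measure is invariant under translations on both sides and under inversion. We put $\Xi=\gg\times\gg^*$, with dual Lebesgue measures on the factors.
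\item For $V\in\gg$, the right invariant vector field $\tilde V$ is defined by $(\tilde Vf)(x)=\frac{\de}{\de t}\big\vert_{t=0}f((tV)\ast x)$. Its value at $x$ is $J_xV$, where $J_x^{-1}=\sum_{k\ge0}\ad_x^k/(k+1)!$. Both $J_x$ and $J_x^{-1}$ are polynomials in $\ad_x$.
\item $A$ is a real 1-form on $\gg$ with coefficients in $\Cpol(\gg)$, and $B=dA$. For $\xi\in\gg^*$, let $A^\xi$ be the sum of $A$ and the right invariant 1-form equal to $\xi$ at $0$. Since $[\tilde Y,\tilde Z]=-[Y,Z]^\sim$, we have
$$\omega^\xi_x(Y,Z):=(dA^\xi)_x(\tilde Y,\tilde Z)=B_x(\tilde Y,\tilde Z)+\scalar{\xi}{[Y,Z]}.$$
\item For $Y,Z\in\gg$, we denote by $\overline{ZY}$ the path $t\mapsto(t(Y\ast(-Z)))\ast Z$, $0\le t\le1$, and by $\m(Y,Z)\in\gg$ its mean value.
\end{enumerate}
The operator $\Op^A(a)$ of \cite[\S 4.2]{BB09}, normalized so that $\Op^A(1)$ is the identity, has the kernel
\begin{equation}\label{kernel}
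K_a(Y,Z)=\exp\Bigl(\ie\int_{\overline{ZY}}A\Bigr)\,
(2\pi)^{-n}\int_{\gg^*}\ee^{\ie\scalar{\eta}{Y\ast(-Z)}}a(\m(Y,Z),\eta)\,\de\eta .
\end{equation}
By \cite[Th.~4.4]{BB09}, the map $a\mapsto K_a$ is a topological isomorphism $\Sc(\Xi)\to\Sc(\gg\times\gg)$ and a constant multiple of a unitary operator for the $L^2$ norms. By duality, $\Op^A$ is a bijection from $\Sc'(\Xi)$ onto the continuous operators $\Sc(\gg)\to\Sc'(\gg)$. The magnetic Moyal product is defined by $\Op^A(a\#b)=\Op^A(a)\Op^A(b)$ whenever the composition makes sense. Reversing the path in \eqref{kernel} gives $\Op^A(a)^*=\Op^A(\bar a)$.

\subsection{Metrics, fields and symbols}

\begin{definition}\label{metric}
Let $\|\cdot\|_p$ and $|\cdot|_p$ be Euclidean norms on $\gg$ that depend continuously on $p\in\Xi$. The norm on $\gg^*$ dual to $|\cdot|_p$ is also written $|\cdot|_p$. For $p=(x,\xi)$ and $q=(y,\eta)$ put
$$D_p(q)=1+\|y\ast(-x)\|_p+|\eta-\xi|_p .$$
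We call $g_p(X,\theta)=\|X\|_p^2+|\theta|_p^2$ an \emph{admissible metric} if there are constants $C,N$ such that the following hold for all $p=(x,\xi)$, $q\in\Xi$, $X,Y\in\gg$ and $j,k\ge0$:
\begin{itemize}
\item[(M1)] $\|X\|_p\le|X|_p$;
\item[(M2)] $|[X,Y]|_p\le C|X|_p|Y|_p$ and $\|[\ad_x^jX,\ad_x^kY]\|_p\le C\|X\|_p\|Y\|_p$;
\item[(M3)] $(|X|_q/|X|_p)^{\pm1}+(\|X\|_q/\|X\|_p)^{\pm1}\le CD_p(q)^N$ if $X\ne0$.
\end{itemize}
A \emph{weight} is a continuous function $w>0$ on $\Xi$ that satisfies $(w(q)/w(p))^{\pm1}\le CD_p(q)^N$ for some $C,N$.
\qed
\end{definition}

If $s\le2$, only $j=k=0$ matters in (M2). If $s=1$ and the two norms agree, then $g$ is a split H\"ormander metric that equals its symplectic dual.

\begin{definition}\label{field}
The field $B$ is \emph{$g$-bounded} if for every $k\ge0$ there is $C_k$ such that
\begin{equation}\label{Bbound}
\bigl|(\tilde X_1\cdots\tilde X_k\,\omega^\xi(Y,Z))(x)\bigr|\le C_k|X_1|_p\cdots|X_k|_p\,|Y|_p|Z|_p
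\end{equation}
for all $p=(x,\xi)\in\Xi$ and $X_i,Y,Z\in\gg$. It is \emph{strongly $g$-bounded} if \eqref{Bbound} holds with $\|X_i\|_p$ in place of $|X_i|_p$.
\qed
\end{definition}

\begin{definition}\label{symbols}
For $a\in\Ci(\Xi)$ and $p,q\in\Xi$, let $|a|_{q,l}(p)$ be the supremum of
$$|(\tilde X_1\cdots\tilde X_j\,\partial_{\theta_1}\cdots\partial_{\theta_k}a)(p)|$$
over $j+k\le l$, $\|X_i\|_q\le1$ and $|\theta_i|_q\le1$. Here $\tilde X_i$ acts in the first variable, and $\partial_{\theta_i}$ is the derivative along $\theta_i\in\gg^*$ in the second. For a weight $w$, the space $S(w,g)$ is defined by the finiteness of the seminorms
$$\|a\|_{w,l}=\sup_{p\in\Xi}w(p)^{-1}|a|_{p,l}(p),\qquad l\ge0 .$$
We shall also use the \emph{confinement seminorms} at $q$,
$$\Nc_{q,l}(a)=\sup_{p\in\Xi}D_q(p)^l|a|_{q,l}(p).$$
For each fixed $q$, they define the topology of $\Sc(\Xi)$.
\qed
\end{definition}

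Weights are polynomially bounded, so $S(w,g)\subseteq\Sc'(\Xi)$. From now on, $C,N,l'$ denote \emph{uniform} constants, which may change from line to line. They depend only on $n$, on the constants in the above definitions, and on the orders $j,l,M$ being considered. In particular they do not depend on points of $\Xi$ or on symbols.

Define $v_p,v'_p>0$ by requiring that $v_p^{-1}\de X$ and $(v'_p)^{-1}\de X$ be the Euclidean measures of $|\cdot|_p$ and $\|\cdot\|_p$, respectively. Then $v_p\,\de\theta$ is the Euclidean measure of $(\gg^*,|\cdot|_p)$. We put $\de\nu(p)=(v_p/v'_p)\,\de p$.

\begin{lemma}\label{geometry}
For an admissible metric the following assertions hold.
\begin{enumerate}
\item $D_p(q)\le C(D_p(r)D_q(r))^N$. In particular $D_p(q)\le CD_q(p)^N$.
\item If $M$ is large, then $\int(D_p(q)^{-M}+D_q(p)^{-M})\,\de\nu(q)\le C$.
\item For all $l$ and $M$ there is $l'$ such that
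$$\Nc_{q,l}(a)\le CD_q(r)^N\Nc_{r,l'}(a),\qquad |a|_{p,l}(p)\le CD_q(p)^{-M}\Nc_{q,l'}(a).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x,y,z$ be the first components of $p,q,r$. By (M3), the norms at $p$ and $q$ agree up to a factor $C(D_p(r)D_q(r))^N$. By (M2),
\begin{equation}\label{quasi}
1+\|u\ast u'\|_p\le C(1+\|u\|_p)^s(1+\|u'\|_p)^s .
\end{equation}
Apply this with $u=y\ast(-z)=-(z\ast(-y))$ and $u'=z\ast(-x)$, and use the triangle inequality in $\gg^*$. For the last statement take $r=p$.

(2) By (M3), $v_q/v'_q\le CD_p(q)^Nv_p/v'_p$. By right invariance of the measure, $\int D_p(q)^{-2n-1}\de q=Cv'_p/v_p$. This bounds the first term, and (1) reduces the second term to the first.

(3) This follows from (1) and (M3).
\end{proof}

\subsection{Examples}

\begin{example}\label{ex1}
Let $X_{(j)}$ be the component of $X$ in the orthogonal complement of $\gg^{j+1}$ in $\gg^j$. Fix $\kappa\ge0$ and $0\le\rho<1$, and put
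$$\lambda(x)=1+\sum_j|x_{(j)}|^{1/j},\qquad
\mu=\max\{\hake{\xi}^\rho,\lambda(x)^\kappa\},\qquad
\sigma_j=\min\{\mu,\mu^2\lambda(x)^{2-j}\}.$$
We claim that the norms
$$|X|_p=\mu|X|,\qquad \|X\|_p^2=\sum_j\sigma_j^2|X_{(j)}|^2$$
define an admissible metric. They coincide if $s\le2$.

Condition (M1) and the first part of (M2) are clear. If $X=X_{(i)}$ and $Y=Y_{(j)}$, then the component of index $e$ of $[\ad_x^kX,\ad_x^lY]$ has norm at most $C\lambda(x)^{e-i-j}|X||Y|$. Since $\mu\lambda\le\sigma_j\lambda^j\le\mu^2\lambda^2$ for every $j$, we have $\sigma_e\lambda^{e-i-j}\le\sigma_i\sigma_j$. This proves (M2).

For (M3), let $q=(u\ast x,\eta)$ and $D=D_p(q)$. Then $|u_{(j)}|\le D\lambda(x)^{\max\{j-2,0\}}$, so $\lambda(u)\le CD\lambda(x)^\varepsilon$ for some $\varepsilon<1$ that depends only on $s$. Together with $\lambda(u\ast x)\le C(\lambda(u)+\lambda(x))$, this gives
$$\lambda(u\ast x)\le CD\lambda(x),\qquad \lambda(x)\le C\lambda(u\ast x)+CD\lambda(x)^\varepsilon .$$
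Hence $\lambda$ is a weight. Next, $|\eta-\xi|\le D\mu(p)$ yields $\mu(q)\le CD^N\mu(p)$ and $\mu(p)\le CD^N\mu(q)+(D\mu(p))^\rho$. As $\rho<1$, $\mu$ is a weight too, and (M3) follows.

Assume now that $\rho\ge1/2$ or that $\gg$ is abelian, so that $|\scalar{\xi}{[Y,Z]}|\le C|Y|_p|Z|_p$. Then $B$ is $g$-bounded as soon as
\begin{equation}\label{growth}
|(\tilde X_1\cdots\tilde X_kB(\tilde Y,\tilde Z))(x)|\le C_k\lambda(x)^{\kappa(k+2)}
\end{equation}
for all $k\ge0$ and all unit vectors $X_i,Y,Z$. It is strongly $g$-bounded if, in addition, $s\le2$.

For any $s$, a field with polynomial coefficients is strongly $g$-bounded when $\kappa$ is large. Indeed, give $x_{(j)}$ the degree $j$, and let $d$ bound the degrees of the polynomials $B(\tilde Y,\tilde Z)$. Each $\tilde X_i$ lowers the degree, so only $k\le d$ matters. Since $\sigma_j\ge\lambda^{-s}$, it suffices that $2\kappa\ge d(s+1)$.
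\qed
\end{example}

\begin{example}\label{ex2}
Let $\gg=\gg_1\oplus\dots\oplus\gg_R$ be the eigenspace decomposition for a group of automorphic dilations with exponents $1\le d_1<\dots<d_R$. Take this sum to be orthogonal, and put
$$q_k(\xi)=1+\sum_{j>k}|\xi_j|^{1/d_j},\qquad |X|_p^2=\sum_kq_k(\xi)^{2d_k}|X_k|^2 .$$
Let $\|\cdot\|_p$ be the norm of Example~\ref{ex1} with $\mu=1$. If $d_e=d_i+d_j$, then both $q_e^{d_e}$ and $|\xi_e|$ are at most $q_i^{d_i}q_j^{d_j}$. This gives the first part of (M2), and also $|\scalar{\xi}{[Y,Z]}|\le C|Y|_p|Z|_p$. Moreover $q_R=1$, and $|q_k(\eta)-q_k(\xi)|\le CD_p(y,\eta)q_{k+1}(\xi)$ for $k<R$. By descending induction, every $q_k$ is a weight. The conditions on $\|\cdot\|_p$ were checked above, so the metric is admissible.

Every field that satisfies \eqref{growth} with $\kappa=0$ is $g$-bounded. The symbols in $S(1,g)$ that do not depend on $x$ are those with $|\partial^\alpha a|\le C_\alpha\prod_kq_k^{-d_k|\alpha_k|}$, which are the symbols of order zero in \cite{Gl07}.
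\qed
\end{example}

\section{Confined symbols}

In this section $g$ is an admissible metric and $B$ is $g$-bounded.

\subsection{Normalized coordinates}

For $q=(x,\xi)\in\Xi$ consider the Euclidean spaces $F_q=(\gg,\|\cdot\|_q)$ and $E_q=(\gg,|\cdot|_q)$, and the dual $E_q^*$. On products of these spaces we use the Schwartz seminorms
$$[f]_l=\max_{j\le l}\,\sup_z\,(1+|z|)^l|f^{(j)}(z)|,$$
where all norms are those of the Euclidean structures at $q$. A smooth map between such products is called \emph{tempered} if $|f^{(j)}(z)|\le C_j(1+|z|)^{N_j}$ for all $j$, with uniform constants.

\begin{remark}\label{tempered}
In orthonormal bases, these are the usual notions on a fixed space $\RR^k$. We shall use the following consequences.
\begin{enumerate}
\item Compositions and products of tempered maps are tempered, and so is $\ee^{\ie f}$ if $f$ is real and tempered. A polynomial of uniformly bounded degree that is uniformly bounded on the unit ball is tempered.
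\item We have $[Lf]_l\le C[f]_{l'}$ if $L$ is a multiplication by a tempered function, or a composition with a tempered diffeomorphism that has a tempered inverse. The same holds for partial Fourier transforms and for integration in some of the variables, with the Euclidean measures.
\item By (M1) and (M2), the identity map $E_q\to F_q$ is tempered. The maps $(u,V)\mapsto u\ast V$ and $(u,V)\mapsto J_u^{\pm1}V$ are tempered both from $E_q\times E_q$ to $E_q$ and from $F_q\times F_q$ to $F_q$. Hence, on either space, ordinary and right invariant derivatives are combinations of each other with tempered coefficients.
\item Put $a^q(u,\theta)=a(u\ast x,\xi+\theta)$ on $F_q\times E_q^*$. The fields $\tilde V$ commute with right translations. So (3) shows that the families of seminorms $\Nc_{q,l}(a)$ and $[a^q]_l$ are \emph{uniformly equivalent}: each member of one family is bounded by a member of the other, with uniform constants.
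\qed
\end{enumerate}
\end{remark}

\begin{lemma}\label{partition}
There is a continuous family $(\varphi_q)_{q\in\Xi}$ of nonnegative test functions on $\Xi$ with $\int\varphi_q\,\de\nu(q)=1$, such that $a_q:=\varphi_qa$ satisfies
\begin{equation}\label{pieces}
\Nc_{q,l}(a_q)\le Cw(q)\|a\|_{w,l}\qquad(a\in S(w,g)).
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in\Ci_0(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1/2]$. Put
$$\psi_q(y,\eta)=\chi(\|y\ast(-x)\|_q^2+|\eta-\xi|_q^2),\qquad \Phi=\int\psi_q\,\de\nu(q).$$
By Remark~\ref{tempered}(4), $\Nc_{q,l}(\psi_q)\le C$. Lemma~\ref{geometry} then gives $\|\Phi\|_{1,l}\le C$. By (M3) there is a uniform $\varepsilon>0$ such that $\psi_q(p)=1$ whenever $D_p(q)\le1+\varepsilon$. For fixed $p$, the $\nu$-measure of the set of these $q$ is uniformly bounded below. Thus $\Phi$ is bounded below, and $\|1/\Phi\|_{1,l}\le C$.

Put $\varphi_q=\psi_q/\Phi$. On its support $D_q\le3$, so the norms and the weight are comparable there to their values at $q$. Now \eqref{pieces} follows from Leibniz' rule.
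\end{proof}

\subsection{An auxiliary property of the mean value map}

The next statement is the only place where (M2) is needed with $j+k>0$.

\begin{proposition}\label{midpoint}
For $q=(x,\xi)$ define
$$\Psi(u,X)=\m(X\ast u\ast x,u\ast x)\ast(-x)=\Bigl(\int_0^1(tX)\ast u\ast x\,\de t\Bigr)\ast(-x).$$
Then $(u,X)\mapsto(\Psi(u,X),X)$ is a tempered diffeomorphism of $F_q\times E_q$ with a tempered inverse.
\end{proposition}

\begin{proof}
First regard $u,X,x$ as the generators of a free nilpotent Lie algebra of step $s$. Let $\Ig$ be the ideal spanned by the Lie monomials of total degree at least two in $(u,X)$. Modulo $\Ig$ we have $(tX)\ast u\ast x\equiv x+J_x(u+tX)$. Hence the integral is congruent to $x+J_x(u+X/2)\equiv(u+X/2)\ast x$, and
$$\Psi(u,X)=u+X/2+P(u,X,x)$$
for a universal Lie polynomial $P\in\Ig$.

Now return to $\gg$. The equation $\Psi(u,X)=u'$ says that $u$ is a fixed point of the map $u\mapsto u'-X/2-P(u,X,x)$. This map turns congruences modulo $\gg^j$ into congruences modulo $\gg^{j+1}$. It therefore has a unique fixed point, which is reached after $s$ iterations starting from $u'-X/2$. Consequently $u=u'-X/2+P'(u',X,x)$ for another universal polynomial $P'\in\Ig$.

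It remains to bound an element of $\Ig$ in the norm $\|\cdot\|_q$ when $\|u\|_q\le1$ and $|X|_q\le1$. Since $\ad_x$ is a derivation, such an element is a linear combination, with universal coefficients, of iterated brackets of at least two vectors of the form $\ad_x^ju$ or $\ad_x^jX$. In such a bracket $[P_1,P_2]$, each $P_i$ is either one of these vectors or a shorter bracket of the same kind. So it is uniformly bounded by (M1), (M2) and induction on the length. Remark~\ref{tempered}(1) completes the proof.
\end{proof}

For $a\in\Sc(\Xi)$, define the \emph{normalized kernel} at $q$ as the function
$$k_a(u,X)=(2\pi)^{-n}\int_{\gg^*}\ee^{\ie\scalar{\theta}{X}}a^q(\Psi(u,X),\theta)\,v_q\,\de\theta$$
on $F_q\times E_q$. Proposition~\ref{midpoint} and Remark~\ref{tempered} show that
\begin{equation}\label{equiv}
\text{the families }\Nc_{q,l}(a)\text{ and }[k_a]_l\text{ are uniformly equivalent.}
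\end{equation}
For $Z\in\gg$, let $\phi_Z(X)$ be the integral of $A^\xi$ along the path $t\mapsto(tX)\ast Z$, $0\le t\le1$. Substituting $\eta=\xi+\theta$ in \eqref{kernel}, we get
\begin{equation}\label{kernel2}
K_a(X\ast Z,Z)=v_q^{-1}\ee^{\ie\phi_Z(X)}k_a(u,X),\qquad Z=u\ast x .
\end{equation}

\subsection{Local gauges}

We keep the point $q=(x,\xi)$. Let $\gamma_Z$ be the pull-back of $A^\xi$ by $X\mapsto X\ast Z$, minus $d\phi_Z$. The homotopy formula of Poincar\'e's lemma and the identity $J_{tX}X=X$ give
\begin{equation}\label{gamma}
\scalar{\gamma_Z(X)}{V}=\int_0^1t\,\omega^\xi_{(tX)\ast Z}(X,J_{tX}^{-1}V)\,\de t .
\end{equation}
Put $\Omega_Z(T,X)=\int_{\overline{TX}}\gamma_Z$. Right translation by $Z$ takes the path $\overline{TX}$ to the corresponding path from $T\ast Z$ to $X\ast Z$. So \eqref{kernel2} implies, for $Z=u\ast x$,
\begin{equation}\label{kernel3}
K_a(X\ast Z,T\ast Z)=v_q^{-1}\ee^{\ie(\Omega_Z(T,X)+\phi_Z(X)-\phi_Z(T))}k_a(T\ast u,X\ast(-T)).
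\end{equation}

\begin{lemma}\label{gauge}
Let $Z=u\ast x$.
\begin{enumerate}
\item Every derivative of $\gamma_Z\colon E_q\to E_q^*$ at $X$ is bounded by $C(1+\|u\|_q+|X|_q)^N$. Every derivative of $\Omega_Z\colon E_q\times E_q\to\RR$ at $(T,X)$ is bounded by $C(1+\|u\|_q+|T|_q+|X|_q)^N$.
\item If $B$ is strongly $g$-bounded, then $(u,T,X)\mapsto\Omega_{u\ast x}(T,X)$ is tempered on $F_q\times E_q\times E_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $|Y|_q,|V|_q\le1$, and apply \eqref{Bbound} at $p=(T\ast u\ast x,\xi)$. Here $D_q(p)=1+\|T\ast u\|_q$. By (M3) and \eqref{quasi}, every right invariant derivative of $T\mapsto\omega^\xi_{T\ast Z}(Y,V)$ along unit vectors of $E_q$ is bounded by $C(1+\|u\|_q+|T|_q)^N$. By Remark~\ref{tempered}(3) the same holds for ordinary derivatives. Formula \eqref{gamma} gives the estimate for $\gamma_Z$. The estimate for $\Omega_Z$ follows, because the points and the velocities of $\overline{TX}$ are tempered $E_q$-valued functions of $(T,X)$.

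(2) The same argument now shows that $u\mapsto\omega^\xi_{u\ast x}(Y,V)$ is tempered on $F_q$. Compose it with the tempered maps $(u,X)\mapsto(tX)\ast u$ from $F_q\times E_q$ to $F_q$, and conclude as before.
\end{proof}

The covariant derivatives $\Pi^\xi_V=-\ie\tilde V-A^\xi(\tilde V)$ are symmetric operators on $\Sc(\gg)$. We put $\vartheta_q(X)=v_q^{-1}(1+|X|_q)^{-n-1}$. The integral of $\vartheta_q$ depends only on $n$.

\begin{lemma}\label{covariant}
Let $a\in\Sc(\Xi)$.
\begin{enumerate}
\item For all $j,M$ there is $l$ such that, if $|V|_q\le1$, the kernel of $(\Pi^\xi_V)^j\Op^A(a)$ at $(Y,Z)$ is bounded by
$$C\Nc_{q,l}(a)\,\vartheta_q(Y\ast(-Z))\,(1+\|Y\ast(-x)\|_q)^{-M}.$$
\item There is $l$ such that $\|\Op^A(a)\|_{\Sg_1}\le C(v'_q/v_q)\Nc_{q,l}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $Z=u\ast x$ and $Y=X\ast Z$. By \eqref{kernel2} and the definition of $\gamma_Z$, the kernel equals
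$$v_q^{-1}\ee^{\ie\phi_Z(X)}\bigl((-\ie\tilde V-\gamma_Z(\tilde V))^jk_a(u,\cdot)\bigr)(X).$$
By \eqref{equiv} and Lemma~\ref{gauge}(1), it is bounded by $C\Nc_{q,l}(a)v_q^{-1}(1+\|u\|_q+|X|_q)^{-M'}$ for any prescribed $M'$, provided $l$ is large. Since $Y\ast(-x)=X\ast u$, the assertion follows from \eqref{quasi}.

(2) Let $\chi$ be a fixed smooth radial function supported in the unit ball of $E_q$, with Euclidean integral $1$. For $Z=u\ast x$, let $\chi_Z$ be the multiplication by $Y\mapsto\chi(Y\ast(-Z))$. Then $v_q^{-1}\int\chi_Z\,\de u$ is the identity. Define a unitary operator $U_Z\colon L^2(E_q)\to L^2(\gg)$ by
$$(U_Zf)(T\ast Z)=v_q^{-1/2}\ee^{\ie\phi_Z(T)}f(T).$$
By \eqref{kernel3}, the kernel of $U_Z^*\Op^A(a)\chi_ZU_Z$ is
$$(X,T)\mapsto\ee^{\ie\Omega_Z(T,X)}k_a(T\ast u,X\ast(-T))\chi(T).$$
By \eqref{quasi}, \eqref{equiv} and Lemma~\ref{gauge}(1), each of its Schwartz seminorms on $E_q\times E_q$ is at most $C(1+\|u\|_q)^{-n-1}\Nc_{q,l}(a)$ for a suitable $l$. The trace norm of an operator on $L^2(\RR^n)$ is bounded by a Schwartz seminorm of its kernel, as one sees by expanding in Hermite functions. It remains to integrate with respect to $v_q^{-1}\de u$.
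\end{proof}

\subsection{Products of confined symbols}

\begin{proposition}\label{product}
For all $j,M$ there is $l$ such that the following hold for $a,b\in\Sc(\Xi)$ and $q,r\in\Xi$.
\begin{enumerate}
\item $\|\Op^A(a)\Op^A(b)\|_{\Bc}\le CD_q(r)^{-M}\Nc_{q,l}(a)\Nc_{r,l}(b)$.
\item If $B$ is strongly $g$-bounded, then $\Nc_{q,j}(a\#b)\le CD_q(r)^{-M}\Nc_{q,l}(a)\Nc_{r,l}(b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $q=(x,\xi)$ and $r=(y,\eta)$, and put
$$\delta_1=\min_{W\in\gg}\bigl(\|W\ast(-x)\|_q+\|W\ast(-y)\|_r\bigr),\qquad
\delta_2=\min_{\zeta\in\gg^*}\bigl(|\zeta-\xi|_q+|\zeta-\eta|_r\bigr).$$
If $p=(W,\zeta)$ realizes both minima, then $D_q(p)$ and $D_r(p)$ are at most $1+\delta_1+\delta_2$. By Lemma~\ref{geometry}(1),
\begin{equation}\label{deltas}
D_q(r)\le C(1+\delta_1)^N(1+\delta_2)^N .
\end{equation}
The number $\delta_2$ is the norm of $\xi-\eta$ dual to $\max\{|\cdot|_q,|\cdot|_r\}$. So there is $V\in\gg$ with $|V|_q\le1$, $|V|_r\le1$ and $\scalar{\xi-\eta}{V}=\delta_2$. Then $\Pi^\eta_V-\Pi^\xi_V=\delta_2$, and in particular these two operators commute. For every integer $M'$ we get
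$$(1+\delta_2)^{M'}\Op^A(a)\Op^A(b)=\sum_{i+k\le M'}c_{ik}\,
\bigl((\Pi^\xi_V)^i\Op^A(\bar a)\bigr)^*\,(\Pi^\eta_V)^k\Op^A(b)$$
with multinomial coefficients $c_{ik}$, up to sign.

Apply Lemma~\ref{covariant}(1) at $q$ to the first factor and at $r$ to the second. If $W$ is the variable of integration in the composition of the kernels, this produces the factor
$$(1+\|W\ast(-x)\|_q)^{-M'}(1+\|W\ast(-y)\|_r)^{-M'}\le(1+\delta_1)^{-M'}.$$
Taking $M'$ large and using \eqref{deltas}, we obtain
\begin{equation}\label{sup}
|K_{a\#b}(Y,Z)|\le CD_q(r)^{-M}\Nc_{q,l}(a)\Nc_{r,l}(b)
\int_{\gg}\vartheta_q(W\ast(-Y))\,\vartheta_r(W\ast(-Z))\,\de W .
\end{equation}
Schur's test gives (1).

(2) All normalized kernels will be taken at $q$. The integral in \eqref{sup} is at most $Cv_q^{-1}$. So, by \eqref{kernel2}, for every $M$ there is $l$ such that
\begin{equation}\label{low}
[k_{a\#b}]_0\le CD_q(r)^{-M}\Nc_{q,l}(a)\Nc_{r,l}(b).
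\end{equation}
On the other hand, \eqref{kernel2} and \eqref{kernel3} give
$$k_{a\#b}(u,X)=\int_{\gg}\ee^{\ie\Omega_{u\ast x}(T,X)}k_a(T\ast u,X\ast(-T))\,k_b(u,T)\,v_q^{-1}\de T .$$
The exponential is tempered by Lemma~\ref{gauge}(2). The change of variables $X'=X\ast(-T)$ on $F_q\times E_q\times E_q$ is tempered, and so is its inverse. Each Schwartz seminorm of the function $k_a(T\ast u,X')k_b(u,T)$ is at most $C[k_a]_{l'}[k_b]_{l'}$: the first factor provides decay in $X'$, and the second provides decay in $(u,T)$ and absorbs the derivatives of $T\ast u$. By Remark~\ref{tempered}(2), \eqref{equiv} and Lemma~\ref{geometry}(3), we conclude that
\begin{equation}\label{high}
[k_{a\#b}]_{2j}\le CD_q(r)^{N}\Nc_{q,l}(a)\Nc_{r,l}(b),
\end{equation}
where $N$ depends on $j$ but not on the exponent $M$ in \eqref{low}.

The Landau--Kolmogorov inequality on unit balls implies $[f]_j\le C[f]_0^{1/2}[f]_{2j}^{1/2}$. Combining \eqref{low} and \eqref{high}, we see that $[k_{a\#b}]_j$ satisfies an estimate of the form \eqref{low} for all $j$ and $M$. Now use \eqref{equiv}.
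\end{proof}

\section{Magnetic Weyl--H\"ormander calculus}

\subsection{Boundedness, Schatten classes and composition}

\begin{theorem}\label{main}
Let $\gg$ be a nilpotent Lie algebra and $g$ an admissible metric on $\gg\times\gg^*$. Let $A$ be a magnetic potential with coefficients in $\Cpol(\gg)$ whose field $B=dA$ is $g$-bounded. Then the following assertions hold, with uniform constants $C$ and $l$.
\begin{enumerate}
\item If $a\in S(1,g)$, then $\Op^A(a)$ is bounded on $L^2(\gg)$, and $\|\Op^A(a)\|_{\Bc}\le C\|a\|_{1,l}$.
\item Let $w$ be a weight and $a\in S(w,g)$. If $w$ tends to zero at infinity, then $\Op^A(a)$ is compact. If $w\in L^t(\Xi)$ for Lebesgue measure, where $1\le t<\infty$, then
$$\|\Op^A(a)\|_{\Sg_t}\le C\|w\|_{L^t(\Xi)}\|a\|_{w,l}.$$
\item Assume that $B$ is strongly $g$-bounded. Then $\Op^A(a)$ maps $\Sc(\gg)$ continuously into itself for every weight $w$ and every $a\in S(w,g)$. For any weights $w_1,w_2$, the magnetic Moyal product is a continuous bilinear map
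$$S(w_1,g)\times S(w_2,g)\to S(w_1w_2,g).$$
In particular, $\Op^A(S(1,g))$ is a $*$-subalgebra of $\Bc$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the Cotlar--Stein lemma in its continuous form (\cite{CV72}, \cite[Ch.~4]{Le10}). It states that if $q\mapsto\Tc_q$ is a Bochner integrable family of bounded operators and
$$\int\bigl(\|\Tc_q^*\Tc_r\|_{\Bc}^{1/2}+\|\Tc_q\Tc_r^*\|_{\Bc}^{1/2}\bigr)\,\de\nu(r)\le C_0\quad\text{for all }q,$$
then $\|\int\Tc_q\,\de\nu(q)\|_{\Bc}\le C_0$.

(1) and (2). Let $a\in S(w,g)$ with $\|a\|_{w,l}\le1$, where $l$ is large. With $a_q$ as in Lemma~\ref{partition}, put $\Tc_q=w(q)^{-1}\Op^A(a_q)$. By \eqref{pieces}, Proposition~\ref{product}(1) and Lemma~\ref{covariant}(2),
$$\|\Tc_q^*\Tc_r\|_{\Bc}+\|\Tc_q\Tc_r^*\|_{\Bc}\le CD_q(r)^{-M},\qquad \|\Tc_q\|_{\Sg_1}\le Cv'_q/v_q ,$$
where $M$ is as large as we wish. For a bounded measurable function $c$ on $\Xi$ with compact support, put $\Theta(c)=\int c(q)\Tc_q\,\de\nu(q)$. The Cotlar--Stein lemma and Lemma~\ref{geometry}(2) give $\|\Theta(c)\|_{\Bc}\le C\|c\|_{L^\infty}$. The definition of $\nu$ gives $\|\Theta(c)\|_{\Sg_1}\le C\|c\|_{L^1(\Xi)}$. By complex interpolation,
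$$\|\Theta(c)\|_{\Sg_t}\le C\|c\|_{L^t(\Xi)}\qquad(1\le t<\infty).$$

Let $c_R$ be equal to $w$ on the ball of radius $R$ in $\Xi$, and to $0$ elsewhere. The symbol of $\Theta(c_R)$ is bounded by $|a|$ and tends to $a$ pointwise as $R\to\infty$, hence also in $\Sc'(\Xi)$. So $\Theta(c_R)\to\Op^A(a)$ weakly on $\Sc(\gg)\times\Sc(\gg)$. For $w=1$ this proves (1). If $w\in L^t$, the family $\Theta(c_R)$ is Cauchy in $\Sg_t$. If $w$ tends to zero at infinity, it is a Cauchy family of compact operators in $\Bc$. This proves (2).

(3) Let $a\in S(w,g)$ and $b\in\Sc(\Xi)$, and let $o$ be the origin of $\Xi$. By Lemma~\ref{geometry}, Proposition~\ref{product}(2) with $r=o$, and \eqref{pieces}, we have for all $j,M$
$$\Nc_{o,j}(a_q\#b)\le CD_o(q)^{-M}w(o)\|a\|_{w,l}\,\Nc_{o,l}(b)$$
with a suitable $l$. Thus $\int a_q\#b\,\de\nu(q)$ converges absolutely in $\Sc(\Xi)$ and depends continuously on $b$. Fix $f_0\in\Sc(\gg)$ of norm one in $L^2$. For $f\in\Sc(\gg)$, take for $b$ the symbol of the operator with kernel $f(Y)\overline{f_0(Z)}$, and apply the resulting operators to $f_0$. We find that
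\begin{equation}\label{onS}
\Op^A(a)f=\int\Op^A(a_q)f\,\de\nu(q)
\end{equation}
converges absolutely in $\Sc(\gg)$ and depends continuously on $f$.

Now let $a\in S(w_1,g)$ and $b\in S(w_2,g)$. By the same three estimates and the definition of a weight,
$$|a_q\#b_r|_{p,j}(p)\le CD_q(p)^{-M}D_q(r)^{-M}w_1(p)w_2(p)\|a\|_{w_1,l}\|b\|_{w_2,l}.$$
Integrate first in $r$ and then in $q$, using Lemma~\ref{geometry}(2). It follows that $c=\iint a_q\#b_r\,\de\nu(r)\,\de\nu(q)$ belongs to $S(w_1w_2,g)$, and that $\|c\|_{w_1w_2,j}\le C\|a\|_{w_1,l}\|b\|_{w_2,l}$. The integral converges absolutely when paired with a Schwartz function on $\Xi$. Applying \eqref{onS} twice, we get $\Op^A(c)=\Op^A(a)\Op^A(b)$.
\end{proof}

\subsection{The classes \texorpdfstring{$S^m_{\rho,\delta}$}{S(m,rho,delta)}}

Let $S^m_{\rho,\delta}$ be the Fr\'echet space of the functions $a\in\Ci(\Xi)$ such that
$$|\tilde X_1\cdots\tilde X_j\partial_\xi^\alpha a(x,\xi)|\le C_{j,\alpha}\hake{\xi}^{m+\delta j-\rho|\alpha|}$$
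for all $j,\alpha$ and all unit vectors $X_i\in\gg$. If $\gg$ is abelian, this is the usual H\"ormander class, and the boundedness statement below is known (\cite{IMP07}, \cite{NPT26}).

\begin{theorem}\label{class}
Assume that the functions $B(\tilde Y,\tilde Z)$ and all their right invariant derivatives are bounded. Let $0\le\delta\le\rho\le1$ and $\delta<1$. The following assertions are equivalent:
\begin{enumerate}
\item $\Op^A(a)$ is bounded on $L^2(\gg)$ for every $a\in S^0_{\rho,\delta}$.
\item Either $\gg$ is abelian, or $\gg$ has step two and $\rho\ge1/2$.
\end{enumerate}
If they hold, then $S^{m_1}_{\rho,\delta}\#S^{m_2}_{\rho,\delta}\subseteq S^{m_1+m_2}_{\rho,\delta}$ for all $m_1,m_2\in\RR$.
\end{theorem}

\begin{proof}
Assume (2), and first let $\rho<1$. Take $\|X\|_p=\hake{\xi}^\delta|X|$ and $|X|_p=\hake{\xi}^\rho|X|$. As in Example~\ref{ex1}, $\hake{\xi}$ is a weight. Since $s\le2$, the metric is admissible, and $B$ is strongly $g$-bounded. Moreover $S(\hake{\xi}^m,g)=S^m_{\rho,\delta}$. So Theorem~\ref{main} gives (1) and the last assertion.

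If $\rho=1$, choose $\rho'<1$ with $\rho'\ge\max\{\delta,1/2\}$. Then $a\in S^m_{1,\delta}$ if and only if $\partial_\xi^\alpha a\in S^{m-|\alpha|}_{\rho',\delta}$ for every $\alpha$. In particular (1) holds. Applying $\partial_\xi^\alpha$ to a symbol multiplies its kernel by $(-\ie(Y\ast(-Z)))^\alpha$. We have $Y\ast(-Z)=(Y\ast(-W))\ast(W\ast(-Z))$, and $\ast$ is a polynomial map without constant term. Hence $\partial_\xi^\alpha(a\#b)$ is a finite linear combination of the products $\partial_\xi^\beta a\#\partial_\xi^{\beta'}b$ with $|\beta|+|\beta'|\ge|\alpha|$. This gives the last assertion for $\rho=1$.

Conversely, assume (1). By the closed graph theorem, $\Op^A\colon S^0_{\rho,\delta}\to\Bc$ is continuous. We rule out two cases. Below, $\check h(X)=(2\pi)^{-n}\int\ee^{\ie\scalar{\xi}{X}}h(\xi)\,\de\xi$.

\emph{The case $s\ge3$.} There are $X,V\in\gg$ with $[X,[X,V]]\notin\gg^4$. Otherwise $[X,[Y,V]]$ would be alternating modulo $\gg^4$, and the Jacobi identity would give $\gg^3=\gg^4$. So we may fix $V\in\gg$, and $\zeta\in\gg^*$ vanishing on $\gg^4$, such that the quadratic form
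$$Q(X)=\tfrac1{144}\scalar{\zeta}{[X,[X,V]]}$$
is not zero. The function $\ee^{\ie Q}$ is not a polynomial, so its Fourier transform is not supported at the origin. Choose $\psi\in\Ci_0(\gg^*\setminus\{0\})$ with
$$c_0:=\int_{\gg}\check\psi(X)\ee^{\ie Q(X)}\,\de X\ne0 .$$

Fix a real function $f\in\Ci_0(\gg)$ of norm one in $L^2$. For $u,X\in\gg$, write $T_\pm=(\pm X/2)\ast u$. Let $\Kc\subset\gg$ be a compact set that contains $u$ and $X$ whenever $f(T_-)f(T_+)\ne0$. Let $\pi\colon\gg\to\gg/\gg^3$ be the quotient map, and take $\chi\in\Ci_0(\gg/\gg^3)$ equal to $1$ on $\pi(\Kc)$. For an integer $L\ge1$, put $z=4^LV$ and define $a_L$ by
$$a_L(u\ast z,\xi)=\chi(\pi(u))\sum_{j=1}^L\exp\bigl(\ie4^{j-L}\scalar{\zeta}{u}\bigr)\psi(2^{-j}\xi).$$
Since $\zeta$ vanishes on $\gg^4$, every right invariant derivative of positive order of $u\mapsto\scalar{\zeta}{u}$ is a polynomial in $\pi(u)$. The supports of the functions $\psi(2^{-j}\cdot)$ have bounded overlap. It follows that the sequence $(a_L)$ is bounded in $S^0_{1,0}$, and so in $S^0_{\rho,\delta}$.

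We use $\phi_z$, $\gamma_z$ and $\Omega_z$ with $\xi=0$. Define a unit vector $f_z$ by $f_z(T\ast z)=\ee^{\ie\phi_z(T)}f(T)$, and put
$$H_z(u,X)=\ee^{\ie\Omega_z(T_-,T_+)}f(T_-)f(T_+).$$
By \eqref{gamma}, $\gamma_z$ is bounded on compact sets, uniformly in $z$. Hence
\begin{equation}\label{Hz}
|H_z(u,X)-f(u)^2|\le C|X|\qquad(u\in\Kc,\ X\in\gg)
\end{equation}
with $C$ independent of $z$.

The substitution $Y=T_+\ast z$, $Z=T_-\ast z$ preserves the measure, and it gives $Y\ast(-Z)=X$. By the Baker--Campbell--Hausdorff formula we have, modulo $\gg^4$,
$$\m(Y,Z)=\int_{-1/2}^{1/2}(tX)\ast u\ast z\,\de t\equiv u\ast z+\tfrac1{144}[X,[X,u+z]].$$
The last term is central modulo $\gg^4$. Thus $u'=\m(Y,Z)\ast(-z)$ satisfies $\pi(u')=\pi(u)$ and, for $u,X\in\Kc$,
$$4^{j-L}\scalar{\zeta}{u'}=Q(2^jX)+O(4^{j-L}).$$
Inserting this in \eqref{kernel} and using \eqref{Hz}, we get
$$\begin{aligned}
(\Op^A(a_L)f_z\mid f_z)
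&=\sum_{j=1}^L\iint2^{jn}\check\psi(2^jX)\,\ee^{\ie Q(2^jX)}\bigl(1+O(4^{j-L})\bigr)H_z(u,X)\,\de u\,\de X\\
&=\sum_{j=1}^L\bigl(c_0+O(2^{-j})+O(4^{j-L})\bigr)=c_0L+O(1).
\end{aligned}$$
This contradicts the continuity of $\Op^A$.

\emph{The case $s=2$, $\rho<1/2$.} Choose $\xi_0\in\gg^*$ such that $\sigma(X,Y)=\scalar{\xi_0}{[X,Y]}$ is not zero. For $h\in\Ci_0(\gg^*)$ and $t>0$, put $a_t(x,\xi)=h((\xi-t^2\xi_0)/t)$. For large $t$, we have $|\xi|\sim t^2$ on the support of $a_t$. As $2\rho<1$, all the seminorms of $a_t$ in $S^0_{\rho,\delta}$ that involve a derivative tend to zero. Therefore
$$\limsup_{t\to\infty}\|\Op^A(a_t)\|_{\Bc}\le C\|h\|_{L^\infty}$$
with $C$ independent of $h$.

Test $\Op^A(a_t)$ on functions $t^{n/2}\ee^{\ie t^2\scalar{\xi_0}{Y}}f(tY)$ with $f\in\Ci_0(\gg)$. Substitute $Y=y/t$ and $Z=z/t$ in \eqref{kernel}, and let $t\to\infty$. Uniformly on compact sets, the magnetic factor tends to $1$ and $t(Y\ast(-Z))$ tends to $y-z$, while $t^2\scalar{\xi_0}{Y\ast(-Z)-Y+Z}=-\sigma(y,z)/2$. So the twisted convolution operator $\Tc_h$ with kernel $\check h(y-z)\ee^{-\ie\sigma(y,z)/2}$ has norm at most $C\|h\|_{L^\infty}$.

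Split $\gg$ into a plane on which $\sigma$ is nondegenerate and its $\sigma$-orthogonal complement. For $h=h_1\otimes h_2$ we have $\Tc_h=\Tc_{h_1}\otimes\Tc_{h_2}$, and we fix $h_2\ne0$. By the Stone--von Neumann theorem, $\Tc_{h_1}$ has the same norm as the classical Weyl operator on $L^2(\RR)$ with symbol $h_1$, in suitable linear coordinates. By duality, the cross-Wigner function
$$W(f_1,f_2)(x,\xi)=\frac1{2\pi}\int_{\RR}f_1(x+\tau/2)\overline{f_2(x-\tau/2)}\ee^{-\ie\tau\xi}\,\de\tau$$
would then satisfy $\|W(f_1,f_2)\|_{L^1(\RR^2)}\le C\|f_1\|_{L^2}\|f_2\|_{L^2}$. To see that this is false, take $0\le f_1\in\Ci_0(\RR)$ with $f_1(0)>0$, and $f_2=\varepsilon^{-1}f_1(\cdot/\varepsilon)$. There is $c>0$ such that, for small $\varepsilon$,
$$|W(f_1,f_2)(x,\xi)|=\frac1\pi\Bigl|\int_{\RR}f_1(2x-\varepsilon\tau)f_1(\tau)\ee^{2\ie\varepsilon\tau\xi}\,\de\tau\Bigr|\ge c$$
when $|x|\le c$ and $|\xi|\le c/\varepsilon$. So the $L^1$ norm is at least $4c^3\varepsilon^{-1}$, whereas $\|f_2\|_{L^2}=O(\varepsilon^{-1/2})$. This contradiction completes the proof.
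\end{proof}

\begin{remark}
Theorem~\ref{class} shows that the two Lie-theoretic features of our hypotheses cannot be omitted from Theorem~\ref{main}, even when $A=0$. Consider the norms $\|X\|_p=|X|_p=\hake{\xi}^\rho|X|$. If $s=2$ and $\rho<1/2$, they satisfy every hypothesis except the bound on the term $\scalar{\xi}{[Y,Z]}$ in \eqref{Bbound}. If $s\ge3$ and $1/2\le\rho<1$, they satisfy every hypothesis except (M2) with $j+k>0$. In both cases $S(1,g)$ contains symbols of unbounded operators.

In the second case, Example~\ref{ex1} with $\kappa=0$ shows how boundedness is restored. It suffices that each derivative along the $j$-th layer, $j\ge3$, cost at most $\min\{\hake{\xi}^\rho,\hake{\xi}^{2\rho}\lambda(x)^{2-j}\}$ instead of $\hake{\xi}^\rho$.
\qed
\end{remark}

\end{document}
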